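\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[title]{appendix}
\usepackage[margin=1.1in]{geometry}

\newtheorem{assumption}{\sc Assumption}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{proposition}{\sc Proposition}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{corollary}{\sc Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\mis}{\mathrm{mis}}
\newcommand{\eproof}{\hfill$\blacksquare$}

\begin{document}

\title{Two Similar Friends Suffice: Homophily and Complete Social Learning in Sparse Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bayesian agents differ in their cost of a risky action and learn about its value from the choices and noisy outcomes of a few friends. We show that two friends are enough for complete learning, however little an outcome reveals. Suppose that the friends of generation $t$ lie on either side of them, at a cost distance of order $\eps_t$. Then every agent's expected loss vanishes, for all finite priors and all levels of noise, if and only if $\eps_t\to0$ and $\sum_t\eps_t=\infty$. The network can be deterministic and irregular, and generations can be finite. The guarantee is lost with one friend, with no homophily, and with perfect homophily. In regular networks we bound the loss for every prior. Differences between friends have a first-order benefit and a second-order cost, which determines the optimal amount of homophily. The bound extends to many actions whose benefits vary across people in an unknown way.
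\end{abstract}

\section{Introduction}

Whom people know affects which opportunities they find. Poor children fare better in places where friendships cross class lines \citep{chetty}. Yet the experience of a dissimilar person is hard to use, and farmers learn less from their neighbors where growing conditions are more varied \citep{munshi}. This raises a basic question. When people differ, and each of them sees only a few others, is there any pattern of friendship under which everyone ends up making the right choice?

\citet{aj} describe the difficulty. Similar friends have relevant experiences, but they also tend to make the same choices, so a group may never see a good action tried. They call this \emph{sample herding}. In their two-group model, homophily is harmful when people have few friends and can become helpful when they have many. The wider literature adds two reasons for pessimism about sparse networks. Signals of bounded strength are eventually ignored in favor of other people's actions \citep{banerjee,bhw,ss}. And when preferences differ, imitating a friend no longer guarantees doing as well as she did, so information can be lost as it is passed along \citep{ls}.

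We show that a simple pattern of friendship overcomes all of these obstacles. It is enough that each person have one friend whose cost is slightly below her own and one whose cost is slightly above.

Our setting is that of \citet{aj}, with a full range of costs and with noise in outcomes. Successive generations choose between a safe action and a risky action of unknown value. An agent sees the costs and choices of a few members of the previous generation. She gets a success-or-failure report from those who took the risky action. Reports can be arbitrarily noisy, and nobody experiments for the sake of others.

There are three main findings. The first is a characterization. Suppose that the friends of generation $t$ are at a cost distance of order $\eps_t$, on both sides. Then learning is complete for every finite prior and every report technology if and only if
\[
\eps_t\to0\qquad\text{and}\qquad\sum_t\eps_t=\infty .
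\]
Homophily must become strong, but not too quickly. The positive result holds for every agent in every equilibrium, needs no symmetry in the network, and survives the addition of any other friends. A small constant $\eps$ gives nearly complete learning.

The second finding measures the two effects of homophily. In networks that look the same from every cost level, and for any prior, the average loss $\bar R_t$ of generation $t$ satisfies
\[
\bar R_t\le(1-\kappa\cdot\text{diversity})\,\bar R_{t-1}+2\cdot\text{mismatch}.
\]
Here $\kappa$ measures how informative a report is. Diversity is the mean gap between the costs of an agent's two friends, and mismatch is the mean \emph{squared} gap between their costs and hers. With friends at distance $\eps$, the long-run loss is at most of order $\eps$ and is approached on a time scale of $1/\eps$. Neither order can be improved in general. The third finding is that an inequality of the same form holds with many risky actions whose benefits depend on personal characteristics in an unknown way.

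The mechanism is as follows. Agents with very low costs always take the risky action, and agents with very high costs never do. Whatever the state, behavior must change somewhere in between, and an agent located there sees her friends disagree. Disagreement is valuable, because a fresh report cannot leave her indifferent between the two friends, unless she is close to indifferent at the true value. So society keeps gaining until disagreement occurs only where it should. Similarity between friends ensures that these gains are not lost in transmission.

The closest earlier results are those of \citet{aj} and \citet{ls}. With many costs and noiseless outcomes, the former link the stability of complete learning to perfect cost homophily. That leaves open how a society gets there, since under perfect homophily a group that starts on the safe action stays on it. The latter show, with two states and exogenous signals, that strong homophily restores learning in sparse networks when signals are unbounded. Homophily there reproduces the homogeneous case of \citet{adlo}. Here, slightly different friends achieve what identical friends cannot.

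With common preferences, \citet{bf} show that samples of two lead a large population to the better action if signals can overturn the prior. We use their idea of comparing a Bayesian agent with an imitator. \citet{kllr} characterize the preferences and signals for which learning occurs on all networks with expanding observations. Recently, \citet{sugano} and \citet{chen} have constructed deterministic networks that learn from bounded signals, in Chen's case with bounded degree. These networks are designed using knowledge of the signal distribution, and Sugano proves that under common preferences no single deterministic network works for all binary signals. With diverse preferences, we find that a single network of degree two does.

Diverse preferences are known to prevent herding when everyone sees a public record of the past \citep{gpr,ammo}; see \citet{kl} for the case of limited diversity. Our agents have no such record. The tradeoff between the speed and the accuracy of learning from nearby types was identified by \citet{ef}, for agents who follow a rule of thumb based on average payoffs in a window around them. We establish it for Bayesian agents who see two people. Our bound on the value of disagreement adapts the proportional imitation rule of \citet{schlag}. The role of extreme costs recalls the dominance regions of \citet{cvd}.

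\section{The Model}

\textbf{Agents:} There are generations $t=0,1,2,\ldots$. Generation $t$ has a set $I_t$ of \emph{positions}. A position $i$ specifies a cost $c_i\in\mathbb R$ and anything else that affects whom an agent meets, such as her group. In a \emph{large population}, a continuum of agents occupies each position. In a \emph{finite population}, $I_t$ is finite and there is one agent at each position. We allow both, and refer to an agent at position $i$ as agent $i$.

\textbf{Actions and Values:} Agent $i$ takes the safe action ($a_i=0$) and gets $0$, or takes the risky action ($a_i=1$) and gets $v-c_i$. The value $v\in[0,1]$ is drawn once from a common prior. A prior is \emph{finite} if its support is finite.

\textbf{Costs:} Agents with costs outside $[0,1]$ have a dominant action. Costs are rich, in that each open subinterval of $[0,1]$ contains a cost from every sufficiently late generation.

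\textbf{Information:} Generation $0$ acts on the prior. Each later agent draws a finite list of distinct friends from the previous generation. The distribution of their positions depends on her position and is commonly known. We call these distributions the \emph{network}. Draws are independent across agents and independent of $v$ and the past. In a large population, friends are sampled independently given their positions.

An agent sees each friend's position and action. From each friend who took the risky action she also gets a report $y\in\{0,1\}$. If the friend's cost is $c'$, the report is a success ($y=1$) with probability $q(v,c')$. Given the value, reports are drawn independently across links and independently of the past. We call $q$ the \emph{report technology} and maintain the following.

\begin{assumption}\label{as}
There are $\kappa,\zeta\in(0,\frac12]$ such that $\zeta\le q\le1-\zeta$ and $q(v',c')-q(v,c')\ge\kappa(v'-v)$ for all $c'$ and all $0\le v<v'\le1$.
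\end{assumption}

An example is the \emph{linear technology} $q=\frac12+\kappa(v-\frac12)$. When $\kappa$ is small, a report is almost pure noise.\footnote{The proofs of Theorems \ref{main} and \ref{rate} are unchanged if each agent instead receives a binary private signal with success probability $q(v)$, whatever her friends did. With two values, this covers every informative binary signal with bounded likelihood ratios.}

\subsection*{Equilibrium and Learning}

Let $m_i$ be the expectation of $v-c_i$ given what agent $i$ sees. In equilibrium she takes the risky action if $m_i>0$ and the safe action if $m_i<0$. She may break ties in any measurable way, with private randomization. Equilibria exist by recursion on $t$.

Let $x_i(v)$ be the probability that she takes the risky action when the value is $v$. Her \emph{regret} is her expected loss from not knowing the value:
\[
R_i=\E\big[(v-c_i)^+-(v-c_i)a_i\big].
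\]
Comparison with the two constant actions gives $R_i\le\min\{c_i,1-c_i\}$ for $c_i\in[0,1]$, and $R_i=0$ otherwise.

Learning is \emph{complete} if $\sup_{i\in I_t}R_i\to0$. A network \emph{supports learning} if learning is complete for every finite prior, every report technology, and every equilibrium.

\section{Homophily and Complete Learning}

We first bound what an agent gains over imitation. Let $\bar a\in[0,1]$ be the probability of the risky action under any rule that uses only her information. Dropping the index $i$, her gain over that rule is
\begin{equation}\label{gain}
\E[(v-c)(a-\bar a)]=\E\big[\,|m|\,|a-\bar a|\,\big].
\end{equation}
Suppose that the rule is to copy one of her first two friends at random. Then $|a-\bar a|=\frac12$ whenever those friends disagree, and so she gains unless $m$ is near zero. The next lemma limits how near it can be.

Let $y$ be the report from the first of these two friends who took the risky action, if either did. Let $\mathbf s$ be all of her other information, including her private randomization.

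\begin{lemma}\label{report}
Let $c\in[0,1]$, and let $A$ be an event determined by $\mathbf s$ on which the report $y$ exists. Then
\[
\E[\,|m|\,\one_A]\ge\kappa\,\E[(v-c)^2\one_A].
\]
If the prior is finite and $\Delta$ is the smallest gap between two of its values, then also $\E[\,|m|\,\one_A]\ge\frac{\kappa\Delta}{2}\,\E[\,|v-c|\,\one_A]$.
\end{lemma}

If $v$ may be far from $c$, then either the agent already leans one way, or she is unsure enough that the report moves her.

\subsection{Three Ways to Fail}

Before giving the positive result, we record what a sparse network must avoid.

\begin{proposition}\label{fail}
Suppose that every agent has at most $d$ friends. The network does not support learning in any of the following cases.
\begin{enumerate}
\item[(i)] \emph{One friend:} $d=1$.
\item[(ii)] \emph{Too little homophily:} for some $\delta>0$, infinitely many generations contain an agent with cost in $[\delta,1-\delta]$ who, with probability at least $\delta$, has no friend whose cost is within $\delta$ of hers.
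\item[(iii)] \emph{Too much homophily:} every agent of generation $t$ with cost in $[0,1]$ has only friends whose costs are within $\eps_t$ of hers, and $\sum_t\eps_t<\infty$.
\end{enumerate}
\end{proposition}

In case (i), an agent can act on a new report only by discarding the one bit that she inherited. This is a version of a known limit on learning in chains \citep{dot}. In case (ii), her friends' choices may say nothing about the question that matters to her. This case includes networks with a fixed degree of group homophily in which friends are drawn at random from groups with dispersed costs. Case (iii) includes perfect homophily. There, information travels only a bounded distance through the range of costs, and agents beyond it herd on the safe action.

\subsection{Two Similar Friends}

A network is \emph{two-sided at scale $(\eps_t)$}, with constant $\alpha\in(0,1]$, if the following holds. For every agent of generation $t\ge1$ with cost $c\in[0,1]$, the costs $c^1,c^2$ of her first two friends satisfy
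\[
|c^1-c|\le\eps_t,\qquad|c^2-c|\le\eps_t,\qquad\E[c^1]\le c-\alpha\eps_t,\qquad\E[c^2]\ge c+\alpha\eps_t .
\]
For example, she may draw two friends uniformly from $[c-\eps_t,c+\eps_t]$ and list them in order of cost. The condition is local. The distribution of friends may vary arbitrarily across agents, some agents may be observed far more often than others, and any further friends are unrestricted.

\begin{theorem}\label{main}
Fix a finite prior, a report technology, and $\alpha$. For every $\rho>0$ there is an $\bar\eps>0$ with the following property. If a network is two-sided at scale $(\eps_t)$ with constant $\alpha$, and if $\limsup_t\eps_t<\bar\eps$ and $\sum_t\eps_t=\infty$, then in every equilibrium
\[
\limsup_{t\to\infty}\ \sup_{i\in I_t}R_i\le\rho .
\]
In particular, a two-sided network with $\eps_t\to0$ and $\sum_t\eps_t=\infty$ supports learning.
\end{theorem}

To see why, take a late agent whose regret is nearly the largest at her cost. Trace back one chain of friends that drifts toward higher costs, and another that drifts toward lower costs. Using Lemma \ref{report}, we show that a change of behavior along a chain comes with a proportional gain, in a suitably adjusted measure of regret. Over a short range of costs, these gains outweigh anything that the change does to the loss from imitating a different type. Thus her ancestors do no better, on average, than they would by behaving as she does.

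The regret from a fixed behavior is convex in cost. So the worst long-run regret behaves like a convex function of cost. It is zero at costs $0$ and $1$, and hence it is zero in between.

The theorem has a converse when $\eps_t$ describes all of an agent's friends. Say that a network \emph{has scale $(\eps_t)$} if it has bounded degree, is two-sided at that scale, and meets two further conditions for agents with costs in $[0,1]$. All of the agent's friends are within $\eps_t$ of her cost, and with probability at least $\alpha$ none is within $\alpha\eps_t$. Theorem \ref{main} and parts (ii) and (iii) of Proposition \ref{fail} give the following.

\begin{corollary}\label{iff}
A network that has scale $(\eps_t)$ supports learning if and only if $\eps_t\to0$ and $\sum_t\eps_t=\infty$.
\end{corollary}

For a deterministic example with finite generations, let $\eps_t=1/(t+1)$ and place generation $t$ at the multiples of $\eps_t/4$ in $[-1,2]$. Give each agent with cost $c\in[0,1]$ one friend in $[c-\eps_t,c-\eps_t/2]$ and one in $[c+\eps_t/2,c+\eps_t]$. This one network works for all finite priors and all report technologies.

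Theorem \ref{main} also shows which links between groups matter. Suppose that one group, the blues, has all costs, while another, the greens, has costs of at least $\underline c>\E[v]$. If greens have only green friends, no green ever tries the risky action. Now let each group be two-sided on its own, except that greens with costs within $\eps_t$ of $\underline c$ find their lower-cost friend among the blues. If $\eps_t\to0$ and $\sum_t\eps_t=\infty$, then every green learns, although only a vanishing band of greens ever has a blue friend.

\subsection{Speed, Accuracy, and Optimal Homophily}

With more structure we can allow any prior and obtain rates. Call a large-population network \emph{regular} if positions are costs ($I_t=\mathbb R$) and the first two friends of an agent with cost $c$ have costs $c+Z_1$ and $c+Z_2$. The distribution of $(Z_1,Z_2)$ may depend on $t$ but not on $c$. It has finite second moments, and $\E[Z_1+Z_2]=0$. Define \emph{diversity} and \emph{mismatch} by
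\[
\dv_t=\E|Z_1-Z_2|,\qquad\mis_t=\tfrac12\E[Z_1^2+Z_2^2].
\]
Let $\bar R_t$ be the integral of generation $t$'s regret over costs in $[0,1]$. A group whose cost density is at most $F$ has average regret at most $F\bar R_t$.

\begin{theorem}\label{rate}
In a regular network, for every prior and every equilibrium,
\[
\bar R_t\le(1-\kappa\,\dv_t)\,\bar R_{t-1}+2\,\mis_t .
\]
\end{theorem}

Copying a friend at distance $Z$ displaces the boundary between the two actions by $Z$. The first-order effects of upward and downward displacements cancel, leaving a loss of order $Z^2$. In contrast, a misplaced boundary is straddled by the friends of a mass of agents of order $|Z_1-Z_2|$, and each of those agents gains.

Suppose that $(Z_1,Z_2)$ is $\eps_t$ times a fixed random vector, so that $\dv_t=s\eps_t$ and $\mis_t=\mu\eps_t^2$ with $s>0$. Iterating the inequality with a constant $\eps\le1/(\kappa s)$ gives
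\begin{equation}\label{const}
\bar R_t\le\tfrac14(1-\kappa s\eps)^t+\frac{2\mu}{\kappa s}\,\eps .
\end{equation}
If instead $\eps_t=2/(\kappa s(t+1))$, induction gives $\bar R_t\le8\mu/(\kappa^2s^2(t+1))$. So steadily rising homophily drives regret to zero at rate $1/t$, uniformly over priors.

Both terms in \eqref{const} are needed, and balancing them gives the best constant level of homophily.

\begin{proposition}\label{tight}
Let the technology be linear, and let each agent have exactly two friends, with costs $c-\eps$ and $c+\eps$, where $0<\eps\le\kappa/16$.
\begin{itemize}
\item For some prior, $\bar R_t\ge\eps/(256\kappa)$ for all $t$.
\item For some prior, $\bar R_t\ge1/64$ for all $t\le1/(4\eps)$.
\end{itemize}
For a discount factor $\delta$, the supremum of $(1-\delta)\sum_t\delta^t\bar R_t$ over priors and equilibria is of order $\eps+\min\{1,(1-\delta)/\eps\}$, with constants depending only on $\kappa$. As $\delta\to1$, the best $\eps$ and the resulting loss are both of order $\sqrt{1-\delta}$.
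\end{proposition}

Theorem \ref{rate} does not require friends' actions to be independent. It therefore also applies when costs are random and only finitely many agents in each generation face a real choice.

\begin{corollary}\label{poisson}
Let the costs in generation $t$ form a Poisson process on $\mathbb R$ with intensity $n_t$, independent of $v$ and of other generations. Each agent sees only her nearest predecessor on each side, and members of a generation use the same strategy. Fix any report technology. Then $\bar R_t\to0$ for every prior and equilibrium if and only if $n_t\to\infty$ and $\sum_t1/n_t=\infty$.
\end{corollary}

Thus a society with $n_t=t+1$ learns, while one with $n_t=(t+1)^2$ need not. The larger society lets people find friends who are too much like themselves.

\subsection{More Actions and Heterogeneous Benefits}

Appendix \ref{many} allows any finite number of risky actions. The benefit of each is an unknown smooth function of an agent's background, and a friend reports only on the action that she took. The prior over these functions is arbitrary. With two friends who are close in both background and costs, an inequality of the same form as in Theorem \ref{rate} holds. Regret again falls at rate $1/t$ under rising homophily, whatever the dimension of the background.

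\section{Concluding Remarks}

The two effects of homophily are of different orders. Small differences between friends cost little in relevance, and they are enough to keep disagreement alive wherever behavior is wrong. Consequently, sparse networks and weak evidence do not by themselves prevent complete learning. For policy, this favors links between the most similar members of different groups. In our model a narrow band of such links can end sample herding for an entire group, whereas random mixing with a bounded number of friends cannot guarantee complete learning.

The results have two limits. They use a range of costs wide enough that each action is dominant for someone. Also, we treat irregular networks only for finite priors, and general priors only for regular networks. We do not know whether Theorem \ref{main} holds for every prior.

\begin{appendices}

\section{Proofs}

\noindent\textbf{Proof of Lemma \ref{report}:}
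Let $c'$ be the cost of the friend who gives the report. For $\tau\in[0,1]$, the agent knows $S=y-q(\tau,c')$, and $|S|\le1$. Hence
\[
\E[|m|\one_A]\ge\E[mS\one_A]=\E[(v-c)S\one_A]=\E\big[(v-c)\big(q(v,c')-q(\tau,c')\big)\one_A\big].
\]
Taking $\tau=c$ gives the first claim.

For the second, suppose that $c$ lies weakly between two consecutive values, and let $\tau$ be their midpoint. For each value $v\ne c$, the differences $v-c$ and $v-\tau$ have the same sign, and $|v-\tau|\ge\Delta/2$. The claim follows from Assumption \ref{as}. If $c$ is above or below all of the values, then $v-c$ has a fixed sign and $\E[|m|\one_A]=\E[|v-c|\one_A]$. \eproof

\bigskip
\noindent\textbf{Proof of Proposition \ref{fail}:}
\emph{(i)} Let $v\in\{0,1\}$ be equally likely, and take the linear technology with $\kappa=1/8$. We show by induction that $|x_i(1)-x_i(0)|\le4\kappa$ for all $i$. The difference is zero for an agent with no friend. Otherwise, condition on the friend's position $j$. The agent takes the risky action with some probability $b$ if the friend chose the safe action, and with some probability $b_y$ after report $y$. Let $\bar b=b_0+(b_1-b_0)q(0)$. The difference between her probabilities of the risky action in the two states is
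\[
(\bar b-b)\big(x_j(1)-x_j(0)\big)+\kappa(b_1-b_0)x_j(1).
\]
Since $q(0)\in[\frac14,\frac34]$, we have $|\bar b-b|\le1-|b_1-b_0|/4$. So the difference is at most $4\kappa$ in absolute value, and averaging over $j$ completes the induction. It follows that $R_i\ge\frac14\min\{c_i,1-c_i\}$ for $c_i\in[0,1]$.

\emph{(ii)} Pass to a subsequence of the specified agents whose costs converge to some $c^*$ and are within $\delta/4$ of it. Let $v=c^*\pm\delta/2$ be equally likely. With probability at least $\delta$, all of such an agent's friends have costs outside $[c^*-\delta/2,c^*+\delta/2]$, and so each acts the same way in both states. Given those friends, the event that every report is a success has probability at least $\zeta^d$ in each state. Whichever action she then takes loses at least $\delta/4$ in one state. Her regret is therefore at least $\delta^2\zeta^d/8$.

\emph{(iii)} Let $v\in\{0,1\}$ be equally likely, and take the linear technology. Choose $T$ with $\sum_{t>T}\eps_t<0.1$. What an agent of generation $T$ sees is a function of at most $n=d+\cdots+d^T$ reports and of variables independent of $v$. Its likelihood ratio is thus at most $((1+\kappa)/(1-\kappa))^n$. Choose $\kappa$ so small that her posterior mean is always below $0.6$.

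By induction, every agent of generation $t\ge T$ with cost above $0.6+\sum_{T<s\le t}\eps_s$ surely takes the safe action. Indeed, either that action is dominant, or all of her friends surely take it and she learns nothing. Agents with costs in $(0.7,0.9)$ then have regret at least $0.05$ in every generation after $T$. \eproof

\bigskip
\noindent\textbf{Proof of Theorem \ref{main}:}
Let $V$ be the support of the prior and $p_v$ the probability of $v$. We may assume $|V|\ge2$. Set $\gamma=\alpha/4$ and $\kappa'=\kappa\Delta/2$. Define $\lambda,\nu>0$ by $\nu=5\lambda/\zeta$ and $2\lambda+2\nu=\gamma\kappa'$. Note that $\lambda+\nu\le\frac12$.

\medskip
\emph{Step 1: Adjusted regret.} In a large population, let $\mathcal H_t$ be the information in $v$ alone. In a finite population, let it also include the actions of generations up to $t$. For $i\in I_t$, put
\[
X_i=\Prob(a_i=1\mid\mathcal H_{t-1}),\qquad N_i=\E\big[|v-c_i|\,X_i(1-X_i)\big].
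\]
In both cases, given $\mathcal H_{t-2}$ and the positions of $i$'s friends, those friends act independently, and a friend at $j$ takes the risky action with probability $X_j$. Since $X_i(1-X_i)$ is at most the conditional probability of a mistake, $N_i\le R_i$. Define
\begin{align*}
\ell_v(c,x)&=(1+\lambda)(v-c)^+(1-x)+(1-\lambda)(c-v)^+x,\\
L_i&=\sum_vp_v\,\ell_v(c_i,x_i(v))-\nu N_i .
\end{align*}
Then $R_i/2\le L_i\le2R_i$. The two adjustments deal with changes of behavior that bring no gain. The tilt $\lambda$ covers an agent who adopts the risky action without a report. The term $N_i$ covers an agent who abandons it after a report that leaves her indifferent.

\medskip
\emph{Step 2: Changes of behavior lower adjusted regret.} Fix a direction $\sigma\in\{+1,-1\}$ and an agent $i\in I_t$, $t\ge1$, with cost $c\in[0,1]$. Use an independent coin to select one of her first two friends. If $\sigma=+1$, select the second with probability $1-\gamma$. If $\sigma=-1$, select the first with probability $1-\gamma$. Let $J$ be the selected friend's position and $a_J$ her action. Two-sidedness gives
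\begin{equation}\label{drift}
|c_J-c|\le\eps_t,\qquad\sigma\,\E[c_J-c]\ge(1-\gamma)\alpha\eps_t-\gamma\eps_t\ge\alpha\eps_t/2 .
\end{equation}
Let $e_i=\eps_t$ if some value is within $\eps_t$ of $c$, and $e_i=0$ otherwise. Let
\[
\Lambda_i=\E\sum_vp_v|v-c|\,|x_J(v)-x_i(v)|.
\]
We claim that
\begin{equation}\label{onestep}
\E L_J-L_i\ \ge\ \E\sum_vp_v\big[\ell_v(c_J,x_J(v))-\ell_v(c,x_J(v))\big]+\lambda\Lambda_i-e_i .
\end{equation}

Write $\langle A\rangle=\E[|v-c|\one_A]$. Consider three disjoint events, each determined by $\mathbf s$:
\begin{itemize}
\item $D$: her first two friends disagree.
\item $B$: both took the risky action, and she would take the safe action for either value of $y$.
\item $P$: both took the risky action, and her action depends on $y$.
\end{itemize}
Let $\bar a$ be the average of $a_J$ over the coin. On $D\cup B$ we have $|a_i-\bar a|\ge\gamma$. By \eqref{gain} and Lemma \ref{report},
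\begin{equation}\label{a}
\E[(v-c)(a_i-a_J)]\ge\gamma\kappa'\big(\langle D\rangle+\langle B\rangle\big).
\end{equation}
On $P$, the variance of $a_i$ given $\mathcal H_{t-1}$ and $\mathbf s$ is at least $\zeta/2$. The law of total variance gives
\begin{equation}\label{b}
\langle P\rangle\le2N_i/\zeta .
\end{equation}
Two independent actions with means $X$ and $X'$ differ with probability $X(1-X)+X'(1-X')+(X-X')^2$. Also, $|v-c_J|\le2|v-c|+e_i$ for every $v\in V$. Therefore
\begin{equation}\label{c}
\E N_J\le2\langle D\rangle+e_i .
\end{equation}

Since $J$ is independent of the past, $x_i(v)-x_J(v)=\E[X_i-a_J\mid v,J]$. Moreover, $\E[|X_i-a_i|\mid\mathcal H_{t-1}]=2X_i(1-X_i)$. Hence
\begin{align*}
\Lambda_i&\le\langle a_i\ne a_J\rangle+2N_i\\
&=\E[|v-c|(a_i-a_J)]+2\langle a_i=0,\,a_J=1\rangle+2N_i\\
&\le\E[|v-c|(a_i-a_J)]+2\langle D\rangle+2\langle B\rangle+5N_i/\zeta .
\end{align*}
The last line uses $\{a_i=0,a_J=1\}\subseteq D\cup B\cup P$, inequality \eqref{b}, and $\zeta\le\frac12$. Multiply by $\lambda$, write $\nu N_i=\nu(N_i-\E N_J)+\nu\E N_J$, and apply \eqref{c} and then \eqref{a}. This yields
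\[
\lambda\Lambda_i\le\E\big[(v-c+\lambda|v-c|)(a_i-a_J)\big]+\nu(N_i-\E N_J)+e_i .
\]
The first term on the right equals $\E\sum_vp_v[\ell_v(c,x_J(v))-\ell_v(c,x_i(v))]$. Rearranging proves \eqref{onestep}.

\medskip
\emph{Step 3: Constants.} Let $\beta=\rho/6$; we may assume $\rho\le1$. Choose $\delta\in(0,\beta]$ with $3\delta\le\Delta$, and set
\[
w_1=\frac{\lambda\delta}{4},\qquad\eta=\frac{\beta\alpha^2w_1^2}{64},\qquad w_2=\frac{\lambda\alpha\eta}{64},\qquad\xi=\frac{\lambda\alpha\eta}{8},\qquad\bar\eps=\min\{w_2,\eta\xi^2\}.
\]
These constants do not depend on the network or the equilibrium.

Suppose that the conclusion fails. Let $\Psi_i=L_i+\beta c_i^2$, and let
\[
\bar\Psi=\limsup_{t\to\infty}\ \sup\{\Psi_i:i\in I_t,\ c_i\in[0,1]\}.
\]
Then $3\beta<\bar\Psi<\infty$. We derive a contradiction at a near-maximizer, in the manner of \citet{bs}. Take agents $i$ in generations $t\to\infty$, with $c_i\in[0,1]$ and $\Psi_i\to\bar\Psi$. Eventually $L_i>2\beta$, so $R_i>\beta$ and $c_i\in[\beta,1-\beta]$.

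If some value is within $\alpha\eta/8$ of $c_i$, call it the \emph{near} value $v^*$ and set $w=w_1$. Otherwise set $w=w_2$. Call all other values \emph{far}. Let $n$ be the least integer with $\sum_{k<n}\eps_{t-k}\ge w$. Because $\sum_t\eps_t=\infty$, we have $t-n\to\infty$. So for large $t$, each $\eps_{t-k}$ with $k<n$ is below $\bar\eps$, and their sum is at most $2w$.

For each $\sigma$, define a Markov chain of positions $i_0=i,i_1,\ldots,i_n$ by drawing $i_{k+1}$ as $J$ is drawn for $i_k$. Let $C_k$ be the cost at $i_k$. The total distance traveled by $C_k$ is at most $2w$. Hence $C_k$ stays in $[0,1]$, and in both cases it stays at least $4w/\lambda$ from every far value. Summing \eqref{onestep} along the chain gives
\begin{equation}\label{sum}
\E L_{i_n}-L_i\ge\sum_vp_v\,\E T_v-\E\sum_{k<n}e_{i_k}.
\end{equation}
Here, writing $x_k=x_{i_k}(v)$,
\[
T_v=\sum_{k<n}\Big[\ell_v(C_{k+1},x_{k+1})-\ell_v(C_k,x_{k+1})+\lambda|v-C_k|\,|x_{k+1}-x_k|\Big].
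\]
On each side of $v$, the function $\ell_v(\cdot,x)$ is affine. Its slope is $-(1+\lambda)(1-x)$ below $v$ and $(1-\lambda)x$ above $v$. These slopes are at most $2$ in absolute value and are $2$-Lipschitz in $x$.

\medskip
\emph{Step 4: Far values.} The chain stays on one side of a far value $v$. Let $b_v(x)$ be the slope on that side. Then
\[
\sum_{k<n}b_v(x_{k+1})(C_{k+1}-C_k)\ge b_v(x_0)(C_n-C_0)-4w\sum_{k<n}|x_{k+1}-x_k|.
\]
Since $\lambda|v-C_k|\ge4w$, we get $T_v\ge b_v(x_i(v))(C_n-C_0)$. The coefficient does not depend on $\sigma$. If there is no near value, then also $e_{i_k}=0$ for all $k<n$.

\medskip
\emph{Step 5: The near value.} Suppose that $v^*$ exists. Write $C_k=C_0+A_k+M_k$, where $M$ is a martingale, $A$ is predictable, and both start at zero. By \eqref{drift}, $\sigma(A_{k+1}-A_k)\ge\alpha\eps_{t-k}/2$ and $\E M_n^2\le2w\bar\eps\le\bar\eps$. By Doob's inequality, the event $G=\{\max_k|M_k|\le\xi\}$ has probability at least $1-\eta$.

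Let $k_0\le n$ be the least integer with $\sum_{k<k_0}\eps_{t-k}\ge\eta$. This sum is at most $2\eta$. So the terms with $k<k_0$ contribute at least $-4\eta$ to $T_{v^*}$, and at most $2\eta$ to $\sum_ke_{i_k}$. On $G$, for $k\ge k_0$,
\[
\sigma(C_k-v^*)\ge\alpha\eta/2-\alpha\eta/8-\xi\ge\alpha\eta/4 .
\]
For these $k$ we have $e_{i_k}=0$, and the slope $b(x)$ on this side of $v^*$ satisfies $\sigma b(x)\ge0$. Dropping the nonnegative drift terms and summing by parts,
\begin{align*}
\sum_{k_0\le k<n}b(x_{k+1})(C_{k+1}-C_k)
&\ge b(x_n)M_n-b(x_{k_0})M_{k_0}-\sum_{k_0\le k<n}M_k\big(b(x_{k+1})-b(x_k)\big)\\
&\ge-4\xi-2\xi\sum_{k_0\le k<n}|x_{k+1}-x_k|.
\end{align*}
Now $4\xi\le\eta$, and $2\xi=\lambda\alpha\eta/4\le\lambda|v^*-C_k|$. So on $G$ we have $T_{v^*}\ge-5\eta$ and $\sum_ke_{i_k}\le2\eta$. Off $G$, we still have $T_{v^*}\ge-4w$ and $\sum_ke_{i_k}\le2w$, where $6w\le1$. Therefore
\[
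p_{v^*}\E T_{v^*}-\E\sum_{k<n}e_{i_k}\ge-8\eta=-\beta\alpha^2w^2/8 .
\]

\medskip
\emph{Step 6: The contradiction.} Let $d_\sigma=\E[C_n-C_0]$ for the chain with direction $\sigma$. By \eqref{drift}, $\sigma d_\sigma\ge\alpha w/2$. Whether or not there is a near value, \eqref{sum} and Steps 4 and 5 give
\[
\E L_{i_n}-L_i\ge\bar b\,d_\sigma-\beta\alpha^2w^2/8,\qquad\text{where }\bar b=\sum_{v\text{ far}}p_vb_v(x_i(v)).
\]
Choose $\sigma$ at random, with probabilities that make the mean of $d_\sigma$ zero. The term $\bar b\,d_\sigma$ then averages to zero, and
\[
\E C_n^2-C_0^2=\E(C_n-C_0)^2\ge\alpha^2w^2/4 .
\]
Hence $\E\Psi_{i_n}\ge\Psi_i+\beta\alpha^2w_2^2/8$. But $\Psi_i\to\bar\Psi$, and $\limsup\E\Psi_{i_n}\le\bar\Psi$ because $t-n\to\infty$. This is a contradiction. \eproof

\bigskip
\noindent\textbf{Proof of Theorem \ref{rate}:}
Fix $v$, and let $x(u)$ be the probability that an agent of generation $t-1$ with cost $u$ takes the risky action. Her probability of a mistake is $e(u)=|x(u)-\one_{\{u<v\}}|$, which vanishes outside $[0,1]$. Thus $\bar R_{t-1}=\E\int|u-v|e(u)\,du$. All integrals are over $\mathbb R$ unless marked. We use only that $(Z_1,Z_2)$ is independent of $v$ and that, given $v$ and $(Z_1,Z_2)$, friend $k$ takes the risky action with probability $x(c+Z_k)$.

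\medskip
\emph{The loss from imitation.} Let $r(x,c)=(v-c)^+-(v-c)x$. For any $z$,
\[
r(x(u),u-z)-r(x(u),u)=\big[(v-u+z)^+-(v-u)^+-z\one_{\{u<v\}}\big]+z\big[\one_{\{u<v\}}-x(u)\big].
\]
The first bracket integrates over $u$ to $z^2/2$. The second bracket is integrable and does not depend on $z$. Set $z=Z_k$, average over $k=1,2$, and use $\E[Z_1+Z_2]=0$. This shows that copying one of the two friends at random has integrated regret $\bar R_{t-1}+\mis_t/2$.

Let $D$ be the event that the two friends disagree. By \eqref{gain},
\begin{equation}\label{imit}
\bar R_t\le\bar R_{t-1}+\tfrac12\mis_t-\tfrac12\int\E[|m|\one_D]\,dc .
\end{equation}

\emph{The gain from disagreement.} Let $\Omega(z)=\int_0^z2\min\{|s|,1\}\,ds$ and $\omega=|\Omega|$. Then $\omega(z)=z^2$ for $|z|\le1$, and $\omega(z)\le2|z|$ for all $z$. For every $c$,
\begin{equation}\label{dis}
\E[|m|\one_D]\ge\kappa\,\E[\omega(c-v)\one_D]\ge\kappa\,\E\big[\omega(c-v)\,|x(c+Z_1)-x(c+Z_2)|\big].
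\end{equation}
For $c\in[0,1]$, the first inequality is Lemma \ref{report}. For other $c$, it holds because $\E[|m|\one_D]=\E[|v-c|\one_D]$ and $\kappa\le\frac12$. The second holds because two binary variables differ with probability at least the difference of their means.

Fix $v$ and the offsets, ordered as $z_-\le z_+$. We have $|x(c+z_-)-x(c+z_+)|=|e(c+z_-)-e(c+z_+)|$ unless $z_-<v-c\le z_+$. Hence
\begin{align*}
\int\omega(c-v)\,&|x(c+z_-)-x(c+z_+)|\,dc\\
&\ge\int\Omega(c-v)\big[e(c+z_-)-e(c+z_+)\big]dc-\int_{z_-}^{z_+}\omega(z)\,dz\\
&=\int e(u)\int_{z_-}^{z_+}2\min\{|u-v-z|,1\}\,dz\,du-\int_{z_-}^{z_+}\omega(z)\,dz\\
&\ge2(z_+-z_-)\int|u-v|e(u)\,du-2(z_-^2+z_+^2).
\end{align*}
The last line uses three facts: $\min\{|u-v-z|,1\}\ge|u-v|-|z|$ for $u\in[0,1]$; $\int e\le1$; and $\int_{z_-}^{z_+}2|z|\,dz\le z_-^2+z_+^2$. Taking expectations and using \eqref{dis},
\[
\int\E[|m|\one_D]\,dc\ge\kappa\big(2\,\dv_t\bar R_{t-1}-4\,\mis_t\big).
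\]
Substituting in \eqref{imit} and using $\kappa\le\frac12$ completes the proof.\footnote{The argument also covers the noiseless outcomes of \citet{aj}, where $y=\one_{\{v\ge c'\}}$. Use $|m|\ge m(2y-1)$, and note that $(v-c)(2y-1)=|v-c|$ unless $v$ lies between $c$ and $c'$. After integrating over $c$, this exception lowers the bound on $\int\E[|m|\one_D]\,dc$ by at most $2\,\mis_t$. The result is $\bar R_t\le(1-\dv_t/2)\bar R_{t-1}+3\,\mis_t$.} \eproof

\bigskip
\noindent\textbf{Proof of Proposition \ref{tight}:}
Let $h=\sqrt{\eps/(16\kappa)}$, so that $2\eps\le h\le1/16$, and let $v=\frac12\pm h$ be equally likely. Two reports move the mean of this prior by at most $4\kappa h^2=\eps/4$. Let $Q$ be the set of costs at distance more than $\eps/4$ from $\frac12+\eps\mathbb Z$. The friends of an agent in $Q$ are in $Q$. By induction, their actions are uninformative, and she takes the action that is best under the prior.

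Such an agent has regret at least $h/4$ if $|c-\frac12|\le h/2$. The set $Q$ fills at least a quarter of that interval. Thus $\bar R_t\ge h^2/16=\eps/(256\kappa)$.

Next let $v\in\{0,1\}$ be equally likely. By induction, agents of generation $t$ with $c>\frac12+t\eps$ surely take the safe action. For $t\le1/(4\eps)$ this gives $\bar R_t\ge\frac12\int_{3/4}^1(1-c)\,dc=1/64$.

The worst discounted regret is therefore at least the larger of $\eps/(256\kappa)$ and $(1-e^{-(1-\delta)/(4\eps)})/64$. By \eqref{const} with $s=2$ and $\mu=1$, it is at most $\eps/\kappa+\frac14\min\{1,(1-\delta)/(2\kappa\eps)\}$. The remaining claims follow. \eproof

\bigskip
\noindent\textbf{Proof of Corollary \ref{poisson}:}
For generation $t+1$, the offsets $-Z_1$ and $Z_2$ are exponential with mean $1/n_t$. Given her own cost, a friend's action is independent of the other costs in her generation. So the proof of Theorem \ref{rate} applies, and
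\[
\bar R_{t+1}\le(1-2\kappa/n_t)\bar R_t+4/n_t^2 .
\]
Suppose that $n_t\to\infty$ and $\sum_t1/n_t=\infty$. For any $\rho>0$ and all large $t$, we have $(\bar R_{t+1}-\rho)^+\le(1-2\kappa/n_t)(\bar R_t-\rho)^+$. Hence $\bar R_t\to0$.

For the converse, let $v\in\{0,1\}$ be equally likely. With probability $e^{-n_t}$, generation $t$ has no cost in $[0,1]$. As in Proposition \ref{fail}(ii), an agent of generation $t+1$ thus has regret at least $e^{-n_t}\zeta^2\min\{c,1-c\}/2$. So $n_t\to\infty$ is necessary.

Now suppose that $\sum_t1/n_t<\infty$. An agent with cost at least $0.8$ earns a nonnegative expected payoff, so she takes the risky action with probability at most $1/4$ when $v=0$. Two such friends therefore both choose the safe action with probability at least $1/2$ when $v=0$. An agent who sees them do so has a posterior mean of at most $2/3$.

Let $b_0=0.8$, and let $b_{t+1}$ be the lowest cost above $b_t$ in generation $t$. By induction, all agents of generation $t$ with costs above $b_t$ take the safe action. The increments $b_{t+1}-b_t$ are independent exponentials with summable means, and they are independent of $v$. So $\sup_tb_t<0.9$ with positive probability, and $\bar R_t$ is bounded away from zero. \eproof

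\section{Many Actions and Heterogeneous Benefits}\label{many}

There is a large population, a safe action $0$, and risky actions $1,\ldots,K$. An agent's type is $\theta=(z,c)\in\mathbb R^n\times\mathbb R^K$, where $z$ is her background and $c$ lists her costs. Action $a$ pays
\[
u_a(\theta)=v_a(z)-c_a,
\]
with $v_0=c_0=0$. The state is the list of functions $v_a:\mathbb R^n\to[0,1]$, $a\ge1$. They are twice continuously differentiable, with a fixed bound on their first and second derivatives. The prior is otherwise arbitrary.

An agent of generation $t$ has friends of types $\theta+\eps_tZ_1$ and $\theta+\eps_tZ_2$, where $0<\eps_t\le1$. The vectors $Z_1$ and $Z_2$ are independent, have mean zero, and have a common density supported in the unit ball. A friend with background $z'$ who took action $a\ge1$ reports a success with probability $\frac12+\kappa(v_a(z')-\frac12)$, where $\kappa\le\frac12$.

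Let $\bar R_t$ be generation $t$'s expected regret, averaged over types with the density $f(\theta)\propto\exp(-\sqrt{1+|\theta|^2})$. The bound below carries over, up to a constant, to the regret of any group whose density is at most a multiple of $f$.

\begin{theorem}\label{general}
There is a constant $C$, depending only on $K$, $n$, the bound on derivatives, and the distribution of $Z_1$, such that for every prior and every equilibrium,
\[
\bar R_t\le(1-\kappa\eps_t/C)\,\bar R_{t-1}+C\eps_t^2 .
\]
Thus $\bar R_t\to0$ if $\eps_t\to0$ and $\sum_t\eps_t=\infty$. If $\eps_t=\min\{1,2C/(\kappa(t+1))\}$, then $\bar R_t=O(1/t)$.
\end{theorem}

\noindent\textbf{Proof of Theorem \ref{general}:}
Write $\eps=\eps_t$, and let $C$ change from line to line. The density $f$ changes by a bounded factor over bounded distances, and its first two derivatives are at most $Cf$ in norm. An agent who chooses $a$ has $c_a-c_b\le1$ for all $b$, since otherwise $b$ is strictly better in every state. So realized regret is at most $2$.

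Let $r(\theta)$ be the realized regret of an agent of type $\theta$ in generation $t-1$. Given the state, we draw these independently for the finitely many types in any one expression. Define
\[
\mathcal E(w)=\int f(\theta)\,\E\big[(r(\theta+\eps w)-r(\theta))^2\big]\,d\theta .
\]

\emph{Step 1: Imitation.} Fix the state, and let $x_a(\theta)$ be the probability that type $\theta$ chose $a$ in generation $t-1$. The average payoff from copying a friend is
\[
\int\sum_ax_a(\theta)\,\E\big[(fu_a)(\theta-\eps Z_1)\big]\,d\theta .
\]
The second derivatives of $fu_a$ are at most $C(1+|\theta|)f(\theta)$, and $\E Z_1=0$. By Taylor's theorem, this payoff is within $C\eps^2$ of the average payoff of generation $t-1$.

\medskip
\emph{Step 2: Disagreement.} Suppose that an agent's friends chose $a\ne b$. From the report $y_a$ and her own cost, she can form $\hat u_a=(y_a-\frac12)/\kappa+\frac12-c_a$, with $\hat u_0=0$. Let $S=\kappa(\hat u_a-\hat u_b)$. Since nearby types chose $a$ and $b$, we have $|c_a-c_b|\le3$, and so $|S|\le3$.

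Let $U=u_a(\theta)-u_b(\theta)$. Given the state and the friends' types and actions, the mean of $S$ is within $C\kappa\eps$ of $\kappa U$. Choosing $a$ with probability $\frac12+S/6$, and $b$ otherwise, thus improves on a fair coin by at least $\kappa U^2/12-C\eps^2$. The realized regrets of the two friends differ by at most $|U|+C\eps$. This last bound also holds when they agree, with $U=0$. The agent does at least as well as this rule, so
\begin{equation}\label{energy}
\bar R_t\le\bar R_{t-1}+C\eps^2-\frac{\kappa}{C}\,\E\,\mathcal E(Z_2-Z_1).
\end{equation}

\emph{Step 3: All directions.} The density of $Z_2-Z_1$ is bounded below on a ball of some radius $2\tau\le1$ around zero. Indeed, truncate the density of $Z_1$ at height $1$. Its convolution with its own reflection is then continuous, positive at zero, and below the density of $Z_2-Z_1$.

For $|w|,|w'|\le\tau$, inserting an agent at $\theta+\eps w'$ gives $\mathcal E(w)\le C[\mathcal E(w')+\mathcal E(w-w')]$. Averaging over $w'$,
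\begin{equation}\label{direction}
\mathcal E(w)\le C\,\E\,\mathcal E(Z_2-Z_1)\qquad\text{for }0<|w|\le\tau .
\end{equation}

\emph{Step 4: Regret forces disagreement.} Fix the state and an action $a$. Let $\mathbf e_a$ be the change of type that lowers $c_a$ by one if $a\ge1$, and that raises every risky cost by one if $a=0$. Moving along $\mathbf e_a$ raises $u_a-u_b$ at unit rate for every $b\ne a$. Let $h=\eps\tau/\sqrt K$ and
\[
\Theta_a=\Big\{\theta:\ 0\le u_a(\theta)-\max_{b\ne a}u_b(\theta)<h\Big\}.
\]
The translates $\Theta_a+kh\mathbf e_a$, $k=0,1,\ldots$, partition the set of types for which $a$ is optimal.

Fix $\theta\in\Theta_a$, and let $r_k=r(\theta+kh\mathbf e_a)$. If the $k$th agent chose $a$, then $r_k=0$. If she chose $b\ne a$, then $r_k=g_b+kh$, where $g_b=u_a(\theta)-u_b(\theta)\ge0$. In particular, she chose $a$ if $kh>2$. Let $M=\max_kr_k$, attained at $k_0$. Since $r_k=0$ when $kh>M$, we have $h\sum_kr_k\le M(M+h)$.

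Suppose that $M>0$. For $k\ge k_0$, set $\tilde r_k=0$ if the $k$th agent chose $a$, and $\tilde r_k=g_b+k_0h$ if she chose $b\ne a$. This sequence takes at most $K+1$ values and goes from $M$ to $0$. It therefore sets a new minimum at most $K$ times, and so it falls by at least $M/K$ at some step $k$. At that step the $k$th agent did not choose $a$, so $kh\le2$ and $r_k-r_{k+1}\ge M/K-h$. Hence, whether or not $M>0$,
\[
h\sum_kr_k\le C\Big(h^2+\sum_{k\le2/h}(r_{k+1}-r_k)^2\Big).
\]

All of the types that contribute to these sums are within a bounded distance of $\theta$, so their weights under $f$ are comparable. Integrate over $\theta\in\Theta_a$ with weight $f$, take expectations, and sum over $a$. This gives
\[
h\bar R_{t-1}\le Ch^2+C\sum_a\mathcal E(h\mathbf e_a/\eps).
\]
Since $|h\mathbf e_a/\eps|\le\tau$, inequality \eqref{direction} yields $\E\,\mathcal E(Z_2-Z_1)\ge\eps\bar R_{t-1}/C-C\eps^2$. Substituting in \eqref{energy} proves the stated inequality. The two consequences follow by iterating it, as in the proof of Corollary \ref{poisson} and the discussion after Theorem \ref{rate}. \eproof

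\end{appendices}
\end{document}
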